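\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbbm{1}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of quantitative bounds for products of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_1,\ldots,\Delta_n$ be vertex sets of non-degenerate simplices, where $\Delta_i$ has $k_i+1$ points. Durcik and Stip\v{c}i\'{c} proved that a subset of $[0,1]^{k_1+1}\times\cdots\times[0,1]^{k_n+1}$ of measure at least $\delta$ contains a product of isometric copies of $\lambda\Delta_1,\ldots,\lambda\Delta_n$ for all $\lambda$ in an interval of length at least $\exp(-\delta^{-C})$. We give a short, self-contained proof which uses no singular integrals, no Fourier transform, and no regularity lemma. It rests on an inequality for a single simplex that can be applied in one factor at a time. A refinement of the argument improves the length to $\delta^{C}$.
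\end{abstract}
\maketitle

\section{Introduction}

A measurable set of positive density contains many dilates of any non-degenerate simplex \cite{Bou86} and of any Cartesian product of such simplices \cite{LM18,LM19}, provided that the ambient dimension is large enough. The purpose of this paper is to give an elementary proof of the following quantitative form of this fact, due to Durcik and Stip\v{c}i\'{c} \cite[Theorem 1]{DS22}.

\begin{theorem}\label{mainthm}
For $1\le i\le n$, let $k_i\ge1$ and $\Delta_i=\{0,v_i^1,\ldots,v_i^{k_i}\}$, with $v_i^1,\ldots,v_i^{k_i}$ linearly independent in $\R^{k_i}\subseteq\R^{k_i+1}$. There is a constant $C=C(\Delta_1,\ldots,\Delta_n)$ with the following property. If $\delta\in(0,1/2]$ and $A\subseteq[0,1]^{k_1+1}\times\cdots\times[0,1]^{k_n+1}$ is measurable with $|A|\ge\delta$, then for all $\lambda$ in some interval $I\subseteq(0,\infty)$ of length at least
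\[\exp(-\delta^{-C})\]
there are points $x_i\in\R^{k_i+1}$ and rotations $U_i\in SO(k_i+1)$ such that
\[(x_1+\lambda U_1\Delta_1)\times\cdots\times(x_n+\lambda U_n\Delta_n)\subseteq A.\]
\end{theorem}

The case $n=1$ goes back to Bourgain \cite{Bou86}, and the case of boxes, $k_1=\cdots=k_n=1$, to Durcik and Kova\v{c} \cite{DK20}. Lyall and Magyar \cite{LM19} treated general products by weak hypergraph regularity, which costs a tower of $n$ exponentials. The proof of Theorem \ref{mainthm} in \cite{DS22} follows the scheme of \cite{CMP15,DK20}. It smooths the count of configurations by the heat flow and dominates the resulting kernels by superpositions of Gaussians. It then proves, by induction, cancellation estimates for singular integral forms associated with hypergraphs. It also needs the Fourier decay of spherical measures.

None of these steps is needed here. We compare the count of configurations with a dyadic count, in which each simplex is replaced by independent points of a random dyadic cube. For one simplex, we bound the difference between the two counts by the \emph{increment of the dyadic count itself} between a coarse and a fine scale. A bound of this shape passes to products. Indeed, if all simplices but one are frozen, then the vertices of the remaining one are only required to lie in a common set. We can therefore exchange the factors one at a time, using Jensen's inequality. For the same reason the dyadic count is monotone in the scale, so most of its increments are small.

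Several ingredients are borrowed. The splitting into three parts, which we need only for one simplex, and the pigeonholing over scales are Bourgain's \cite{Bou86}. Counts of independent points in small cubes, and their lower bound, appear in \cite{LM19} and \cite[Section 3]{DS22}. Freezing all factors but one is the classical way to count complete partite hypergraphs \cite{Erd64}. Dyadic averages of this kind are telescoped in the work of Kova\v{c} \cite{Kov11} and Stip\v{c}i\'{c} \cite{Sti19} on dyadic singular integrals. Positivity and telescoping are also used in \cite{DK20,DS22}, for Gaussian forms in which a factor has two vertices. What we add is the form of the estimate in Lemma \ref{onelemma} and its iteration in Lemma \ref{prodlemma}.

Theorem \ref{mainthm} is proved in Sections \ref{sec:forms}--\ref{sec:prod}. Section \ref{sec:poly} is a supplement, in which we measure the same errors relative to the main term and obtain a stronger bound.

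\begin{theorem}\label{polythm}
In Theorem \ref{mainthm} one can take $I$ of length at least $\delta^{C}$, with $C=C(\Delta_1,\ldots,\Delta_n)$.
\end{theorem}

A cube of measure $\delta$ shows that this is optimal up to the value of $C$. The closest result we know is by Lott, Magyar, and Ponagandla \cite[Corollary 1.3]{LMP26}. For a single integral simplex with $k+1\ge3$ vertices, in dimension at least $4k+8$, they find one scale $\lambda$ that is bounded below by a power of $\delta$.

Our proof of Theorem \ref{mainthm} bounds the total number of exceptional dyadic ranges of $\lambda$. Hence it also recovers the theorem of \cite{LM19} that sets of positive upper Banach density contain the configuration at every sufficiently large scale; see the end of Section \ref{sec:forms}. In sufficiently high dimensions, Magyar and Sun \cite{MS26} have recently extended that theorem to all spherical configurations by means of higher-order Fourier analysis.\\

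{\em Notation:} We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$ that depends only on $\Delta_1,\ldots,\Delta_n$. We put
\[d_i:=k_i+1,\qquad \kappa:=d_1\cdots d_n,\qquad I_j:=(2^{-j},2^{-j+1}].\]
Dyadic cubes are half-open, and $E_m$ is the operator that averages a function over each dyadic cube of side length $2^{-m}$.

\section{Counting forms and their comparison}\label{sec:forms}

Let $\Delta=\{v^0=0,v^1,\ldots,v^k\}\subseteq\R^d$, with $d=k+1\ge2$, be one of the simplices. For $\lambda>0$ and integers $m\ge0$ we define two probability measures on $d$-tuples of points of $\R^d$.
\begin{itemize}
\item $\sigma^\lambda$ is the distribution of $(x+\lambda Uv^0,\ldots,x+\lambda Uv^k)$, where $x\in[0,1)^d$ and $U\in SO(d)$ are independent and uniformly distributed.
\item $\mu^m$ is obtained by choosing uniformly a dyadic cube in $[0,1)^d$ of side length $2^{-m}$, and then $d$ independent uniform points of that cube.
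\end{itemize}
For $\Delta=\Delta_i$ we denote them by $\sigma_i^\lambda$ and $\mu_i^m$. Given a measure $\nu$ on $d$-tuples and a Borel set $B\subseteq[0,1)^d$, we abbreviate $\nu[B]:=\nu(B\times\cdots\times B)$. Thus
\begin{equation}\label{mu}
\mu^m[B]=\|E_m\one_B\|_d^d.
\end{equation}

Fix $A$ as in Theorem \ref{mainthm}. After removing a null set, we may assume that it is a Borel subset of $[0,1)^{d_1}\times\cdots\times[0,1)^{d_n}$. For probability measures $\nu_i$ on $(\R^{d_i})^{d_i}$, let $\Lambda(\nu_1,\ldots,\nu_n)$ be the probability that
\begin{equation}\label{event}
\{x_1^0,\ldots,x_1^{k_1}\}\times\cdots\times\{x_n^0,\ldots,x_n^{k_n}\}\subseteq A
\end{equation}
when the tuples $(x_i^0,\ldots,x_i^{k_i})$ are drawn independently from the $\nu_i$. Our counting forms are
\[\mathcal{N}_\lambda:=\Lambda(\sigma_1^\lambda,\ldots,\sigma_n^\lambda),\qquad \D_m:=\Lambda(\mu_1^m,\ldots,\mu_n^m).\]
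If $\mathcal{N}_\lambda>0$, then $A$ contains the required configuration at scale $\lambda$.

Now freeze all tuples except the $i$-th, and denote them collectively by $z$. Then \eqref{event} says that each of $x_i^0,\ldots,x_i^{k_i}$ lies in one and the same Borel set $B_z\subseteq[0,1)^{d_i}$, a finite intersection of sections of $A$. By Fubini's theorem,
\begin{equation}\label{slice}
\Lambda(\nu_1,\ldots,\nu_n)=\int\nu_i[B_z]\,d\omega(z),
\end{equation}
where $\omega=\bigotimes_{l\ne i}\nu_l$ is a probability measure.

We will prove three lemmas. In the last two, $j\ge L\ge1$ are arbitrary integers and
\begin{equation}\label{scales}
\lambda\in I_j,\qquad a:=j-L,\qquad b:=j+L.
\end{equation}

\begin{lemma}\label{dyadlemma}
If the other arguments are fixed, then $\Lambda(\nu_1,\ldots,\mu_i^m,\ldots,\nu_n)$ is non-decreasing in $m$. Moreover,
\[\delta^\kappa\le\D_0\le\D_1\le\D_2\le\cdots\le1.\]
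\end{lemma}

\begin{lemma}\label{onelemma}
For each of the simplices and every Borel set $B\subseteq[0,1)^d$,
\[\big|\sigma^\lambda[B]-\mu^a[B]\big|\lesssim\big(\mu^b[B]-\mu^a[B]\big)^{1/d}+2^{-L/4}.\]
\end{lemma}

\begin{lemma}\label{prodlemma}
There is a constant $C_0=C_0(\Delta_1,\ldots,\Delta_n)\ge1$ such that
\[|\mathcal{N}_\lambda-\D_a|^\kappa\le C_0\big(\D_b-\D_a+2^{-L/4}\big).\]
\end{lemma}

To deduce Theorem \ref{mainthm}, set
\[\varepsilon:=\frac{\delta^{\kappa^2}}{3C_0},\qquad L:=\lceil4\log_2(1/\varepsilon)\rceil,\qquad J:=L+\frac{2L}{\varepsilon}.\]
By Lemma \ref{dyadlemma}, the increments $\D_{m+1}-\D_m$ are non-negative and their sum is at most $1$, so
\[\sum_{j\ge L}(\D_{j+L}-\D_{j-L})\le2L.\]
Hence $\D_{j+L}-\D_{j-L}\le\varepsilon$ for all but at most $2L/\varepsilon$ integers $j\ge L$. For each such $j$ and all $\lambda\in I_j$, Lemmas \ref{dyadlemma} and \ref{prodlemma} give
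\[\mathcal{N}_\lambda\ge\delta^\kappa-(2C_0\varepsilon)^{1/\kappa}>0.\]
One of these $j$ satisfies $j\le J\lesssim\delta^{-\kappa^2}\log(1/\delta)$. Since $\delta\le1/2$, we get $j\le\delta^{-C}$ for a suitable $C$. The interval $I=I_j$ has length $2^{-j}\ge\exp(-\delta^{-C})$, which proves Theorem \ref{mainthm}.

We have in fact shown that at most $J$ of the intervals $I_1,I_2,\ldots$ contain a scale that $A$ misses. Suppose that a set has density at least $\delta$ in arbitrarily large cubes and misses arbitrarily large scales. Choose more than $J$ missed scales, each at least twice the previous one, and one of those cubes with side length exceeding them all. Rescaling it to the unit cube gives a contradiction. This proves the statement on upper Banach density from the introduction.

\section{The dyadic forms: Proof of Lemma \ref{dyadlemma}}\label{sec:dyad}

Since $E_m=E_mE_{m+1}$ and $E_m$ is a contraction on $L^d$, the quantity \eqref{mu} is non-decreasing in $m$. By \eqref{slice}, so is $\Lambda(\nu_1,\ldots,\mu_i^m,\ldots,\nu_n)$. Using this for each $i$ in turn gives $\D_m\le\D_{m+1}$. Also $\D_m\le1$, because it is a probability.

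Let $\tau_i$ be the distribution of the tuple $(y,\ldots,y)$, with $y$ uniform in $[0,1)^{d_i}$. Then $\mu_i^0[B]=|B|^{d_i}=\tau_i[B]^{d_i}$, so \eqref{slice} and Jensen's inequality give
\[\Lambda(\nu_1,\ldots,\mu_i^0,\ldots,\nu_n)\ge\Lambda(\nu_1,\ldots,\tau_i,\ldots,\nu_n)^{d_i}.\]
After $n$ applications we obtain $\D_0\ge\Lambda(\tau_1,\ldots,\tau_n)^\kappa=|A|^\kappa\ge\delta^\kappa$. \qed

\section{One simplex: Proof of Lemma \ref{onelemma}}\label{sec:one}

Put $f:=\one_B$ and $f_m:=E_mf$. These functions take values in $[0,1]$ and vanish outside the unit cube. With $dU$ denoting the Haar probability measure, let
\[N(\varphi):=\int_{SO(d)}\int_{\R^d}\prod_{r=0}^k\varphi(x+\lambda Uv^r)\,dx\,dU.\]
Then
\[\sigma^\lambda[B]-\mu^a[B]=\big(N(f_a)-\|f_a\|_d^d\big)+\big(N(f_b)-N(f_a)\big)+\big(N(f)-N(f_b)\big).\]
We bound the three terms in \eqref{str}, \eqref{err}, and \eqref{uni}. As $\mu^m[B]\le1$, these bounds prove the lemma.

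\subsection*{The structured part}
Consider the dyadic cubes of side length $2^{-a}$, and let $Z$ be the set of points within distance $\lambda\operatorname{diam}\Delta$ of their boundaries. It occupies a fraction $O(2^{-L})$ of each cube. If the points $x+\lambda Uv^r$ lie in one cube, then the integrand of $N(f_a)$ equals $f_a(x)^d$. Otherwise they all lie in $Z$. So, by H\"older's inequality,
\begin{equation}\label{str}
\big|N(f_a)-\|f_a\|_d^d\big|\le N(f_a\one_Z)+\|f_a\one_Z\|_d^d\le2\|f_a\one_Z\|_d^d\lesssim2^{-L}\mu^a[B].
\end{equation}

\subsection*{The error part}
Since $d/2\ge1$, we have $|s-t|^{d/2}\le|s^{d/2}-t^{d/2}|$ for $s,t\ge0$. Jensen's inequality gives $E_a(f_b^{d/2})\ge f_a^{d/2}$, and hence $\int f_b^{d/2}f_a^{d/2}\ge\int f_a^d$. Therefore
\[\|f_b-f_a\|_d^d\le\int\big(f_b^{d/2}-f_a^{d/2}\big)^2\le\int f_b^d-\int f_a^d.\]
Changing $f_a$ to $f_b$ at one vertex at a time and using H\"older's inequality, we obtain
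\begin{equation}\label{err}
|N(f_b)-N(f_a)|\le d\,\|f_b-f_a\|_d\,\|f_b\|_d^{d-1}\le d\,\big(\mu^b[B]-\mu^a[B]\big)^{1/d}\mu^b[B]^{1-1/d}.
\end{equation}

\subsection*{The uniform part}
In the same way, $N(f)-N(f_b)$ is a sum of $d$ integrals, each with $g:=f-f_b$ at one vertex $v$ and with $f$ or $f_b$ at the others. Fix one of them. A translation of $\Delta$ is absorbed by the variable $x$, so we may place the origin at the foot of the altitude from $v$. Then the other vertices span a subspace $W$ of dimension $d-2$, and $v$ is a non-zero vector in the plane $W^\perp$. Let $R_\theta\in SO(d)$ fix $W$ pointwise and rotate $W^\perp$ by the angle $\theta$.

Substitute $UR_\theta$ for $U$ and average in $\theta$. The factor at $v$ becomes
\[Tg(x,U):=\frac1{2\pi}\int_0^{2\pi}g(x+\lambda UR_\theta v)\,d\theta.\]
The other factors do not change, and their product has norm at most $1$ in $L^2(dx\,dU)$. Thus the integral is at most $\|Tg\|_2$ in absolute value.

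For independent uniform $U,\theta,\theta'$, the vector $\lambda U(R_\theta v-R_{\theta'}v)$ has a rotation invariant distribution. Its length is $t\rho$, where $t:=2\lambda|v|$ and $\rho:=|\sin((\theta-\theta')/2)|$. Since $\rho$ has density $\frac2\pi(1-\rho^2)^{-1/2}$ on $(0,1)$, this vector has density $K_t(y):=t^{-d}K(y/t)$, where
\[K(y):=c_d\,|y|^{1-d}(1-|y|^2)^{-1/2}\,\one_{\{0<|y|<1\}}\]
and $c_d$ normalizes the integral to $1$. Expanding the square and translating $x$, we find that
\begin{equation}\label{TT}
\|Tg\|_2^2=\int_{\R^d}g\,(K_t*g).
\end{equation}

The kernel satisfies
\begin{equation}\label{modulus}
\int_{\R^d}|K(y+h)-K(y)|\,dy\lesssim|h|^{1/2}.
\end{equation}
To check this we may assume $0<|h|<1/10$. The $3|h|$-neighborhood of $\{0\}\cup S^{d-1}$ has $K$-mass $O(|h|^{1/2})$, which takes care of the points $y$ in the $2|h|$-neighborhood. By the fundamental theorem of calculus, the remaining points contribute at most
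\[|h|\int_{|h|\le|y|\le1-|h|}|\nabla K(y)|\,dy\lesssim|h|\int_{|h|}^{1-|h|}\frac{d\rho}{\rho(1-\rho)^{3/2}}\lesssim|h|^{1/2}.\]

By \eqref{modulus} and $|g|\le1$, the function $K_t*g$ varies by $O((2^{-b}/t)^{1/2})=O(2^{-L/2})$ on each dyadic cube of side length $2^{-b}$. The function $g$ has integral zero on each of these cubes, and $\|g\|_1\le1$. Hence \eqref{TT} is $O(2^{-L/2})$, and
\begin{equation}\label{uni}
|N(f)-N(f_b)|\lesssim2^{-L/4}.
\end{equation}
This proves the lemma. \qed

\section{Products: Proof of Lemma \ref{prodlemma}}\label{sec:prod}

Let $\eta:=\D_b-\D_a+2^{-L/4}$, so that $\eta\le2$. We show by induction on $0\le i\le n$ that
\begin{equation}\label{hybrid}
\big|\Lambda(\sigma_1^\lambda,\ldots,\sigma_i^\lambda,\nu_{i+1},\ldots,\nu_n)-\D_a\big|\lesssim\eta^{1/(d_1\cdots d_i)}
\end{equation}
for all choices of $\nu_l\in\{\mu_l^a,\mu_l^b\}$, $l>i$. The case $i=n$ is the lemma. The case $i=0$ holds because $\Lambda(\nu_1,\ldots,\nu_n)$ lies between $\D_a$ and $\D_b$, by Lemma \ref{dyadlemma}.

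Let $i\ge1$ and write
\[F(\nu):=\Lambda(\sigma_1^\lambda,\ldots,\sigma_{i-1}^\lambda,\nu,\nu_{i+1},\ldots,\nu_n).\]
By the induction hypothesis, both $F(\mu_i^a)$ and $F(\mu_i^b)$ equal $\D_a+O(\eta^{1/(d_1\cdots d_{i-1})})$. Apply Lemma \ref{onelemma} to each set $B_z$ in \eqref{slice} and integrate in $z$. Jensen's inequality for the concave function $s\mapsto s^{1/d_i}$ on $[0,\infty)$ gives
\[|F(\sigma_i^\lambda)-F(\mu_i^a)|\lesssim\big(F(\mu_i^b)-F(\mu_i^a)\big)^{1/d_i}+2^{-L/4}\lesssim\eta^{1/(d_1\cdots d_i)}.\]
Now \eqref{hybrid} follows from the triangle inequality. This completes the proof of Lemma \ref{prodlemma}, and with it the proof of Theorem \ref{mainthm}. \qed

\section{Relative errors: Proof of Theorem \ref{polythm}}\label{sec:poly}

We keep the notation \eqref{scales}, but $L$ will now be chosen independently of $\delta$. Put $q:=2^{-1/(2\kappa)}$ and, for each simplex, define the probability measure
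\[\widetilde\mu^b:=(1-q)\sum_{s=0}^\infty q^s\mu^{b+s}.\]
It satisfies $\mu^a[B]\le\mu^b[B]\le\widetilde\mu^b[B]$.

First we sharpen \eqref{uni}. Let $m=b+s$ with $s\ge0$. The identity \eqref{TT} holds for every real $g\in L^2(\R^d)$. For $G:=K_t*g$, Jensen's inequality, Young's inequality, and \eqref{modulus} give
\[\|G-E_mG\|_2^2\le2^{md}\int_{[-2^{-m},2^{-m}]^d}\|G(\cdot+h)-G\|_2^2\,dh\lesssim2^{-(L+s)}\|g\|_2^2.\]
If $E_mg=0$, it follows that $\|Tg\|_2^2=\int g\,(G-E_mG)\lesssim2^{-(L+s)/2}\|g\|_2^2$. Thus the operator $T(1-E_m)$ has norm $M_2\lesssim2^{-(L+s)/4}$ from $L^2$ to $L^2$, and it has norm $M_\infty\le2$ from $L^\infty$ to $L^\infty$. By the Riesz--Thorin theorem, its norm from $L^d$ to $L^d$ is $O(M_2^{2/d}M_\infty^{1-2/d})$. This is $O(q^{L+s})$, since $d\le\kappa$.

Expand $N(f_{m+1})-N(f_m)$ into $d$ integrals and average in $\theta$ as in Section \ref{sec:one}, now with $g=f_{m+1}-f_m=(1-E_m)f_{m+1}$. H\"older's inequality with all exponents equal to $d$ yields
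\[|N(f_{m+1})-N(f_m)|\lesssim q^{L+s}\|f_{m+1}\|_d^d=q^{L+s}\mu^{b+s+1}[B].\]
Since $f_m\to f$ in $L^d$, summation in $s$ gives $|N(f)-N(f_b)|\lesssim q^L\widetilde\mu^b[B]$. Together with \eqref{str} and \eqref{err}, this shows that
\begin{equation}\label{relone}
\big|\sigma^\lambda[B]-\mu^a[B]\big|\lesssim\big(\widetilde\mu^b[B]-\mu^a[B]\big)^{1/d}\,\widetilde\mu^b[B]^{1-1/d}+q^L\widetilde\mu^b[B].
\end{equation}

Next we pass to products, under the assumption that
\begin{equation}\label{flat}
\Lambda(\widetilde\mu_1^b,\ldots,\widetilde\mu_n^b)\le(1+q^L)\D_a.
\end{equation}
We claim that the left-hand side of \eqref{hybrid} is then $O(q^{L/(d_1\cdots d_i)}\D_a)$ for all choices of $\nu_l\in\{\mu_l^a,\widetilde\mu_l^b\}$. For $i=0$ this follows from \eqref{flat} and Lemma \ref{dyadlemma}. For $i\ge1$, define $F$ as in Section \ref{sec:prod}. By induction, $F(\mu_i^a)$ and $F(\widetilde\mu_i^b)$ both equal $(1+O(q^{L/(d_1\cdots d_{i-1})}))\D_a$. From \eqref{slice}, \eqref{relone}, and H\"older's inequality in $z$ we get
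\begin{align*}
|F(\sigma_i^\lambda)-F(\mu_i^a)|&\lesssim\big(F(\widetilde\mu_i^b)-F(\mu_i^a)\big)^{1/d_i}F(\widetilde\mu_i^b)^{1-1/d_i}+q^LF(\widetilde\mu_i^b)\\
&\lesssim q^{L/(d_1\cdots d_i)}\D_a,
\end{align*}
which proves the claim. In particular, $|\mathcal{N}_\lambda-\D_a|\lesssim q^{L/\kappa}\D_a$. We can therefore fix $L$, depending only on the simplices, so that \eqref{flat} implies $\mathcal{N}_\lambda\ge\D_a/2>0$ for all $\lambda\in I_{a+L}$.

It remains to find a small $a$ for which \eqref{flat} holds with $b=a+2L$. Fix $\beta\in(1,1/q)$, depending only on the simplices, so close to $1$ that
\[\beta^{2L}\Big(\frac{1-q}{1-q\beta}\Big)^n\le1+q^L.\]
The positive sequence $\beta^{-m}\D_m$ tends to zero. Let $a\ge0$ be an index at which it is largest. (This extremal choice is similar in spirit to the induction on scales in \cite{LMP26}.) By Lemma \ref{dyadlemma}, for all integers $s_1,\ldots,s_n\ge0$,
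\[\Lambda(\mu_1^{b+s_1},\ldots,\mu_n^{b+s_n})\le\D_{b+s_1+\cdots+s_n}\le\beta^{2L+s_1+\cdots+s_n}\D_a.\]
Multiplying by $(1-q)^nq^{s_1+\cdots+s_n}$ and summing gives \eqref{flat}. Finally,
\[\delta^\kappa\le\D_0\le\beta^{-a}\D_a\le\beta^{-a},\]
so $a+L\lesssim\log(1/\delta)$. Hence $I=I_{a+L}$ has length at least $\delta^C$. \qed

\begin{thebibliography}{99}

\bibitem{Bou86}
J. Bourgain, \emph{A Szemer\'{e}di type theorem for sets of positive density in $\R^k$}, Israel J. Math. {\bf 54} (1986), no. 3, 307--316.

\bibitem{CMP15}
B. Cook, \'{A}. Magyar, and M. Pramanik, \emph{A Roth-type theorem for dense subsets of $\R^d$}, Bull. London Math. Soc. {\bf 49} (2017), no. 4.

\bibitem{DK20}
P. Durcik and V. Kova\v{c}, \emph{A Szemer\'{e}di-type theorem for subsets of the unit cube}, Anal. PDE {\bf 15} (2022), no. 2, 507--549.

\bibitem{DS22}
P. Durcik and M. Stip\v{c}i\'{c}, \emph{Quantitative bounds for products of simplices in subsets of the unit cube} (2022), arXiv:2206.10004.

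\bibitem{Erd64}
P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. {\bf 2} (1964), 183--190.

\bibitem{Kov11}
V. Kova\v{c}, \emph{Bellman function technique for multilinear estimates and an application to generalized paraproducts}, Indiana Univ. Math. J. {\bf 60} (2011), no. 3, 813--846.

\bibitem{LMP26}
A. Lott, \'{A}. Magyar, and N. R. Ponagandla, \emph{Power-saving density bounds for $K$-point configurations in $\mathbb{Z}^d$}, preprint, arXiv:2609.13126.

\bibitem{LM18}
N. Lyall and \'{A}. Magyar, \emph{Product of simplices and sets of positive upper density in $\R^d$}, Math. Proc. Cambridge Philos. Soc. {\bf 165} (2018), no. 1, 25--51.

\bibitem{LM19}
N. Lyall and \'{A}. Magyar, \emph{Weak hypergraph regularity and applications to geometric Ramsey theory}, Trans. Amer. Math. Soc. Ser. B {\bf 9} (2022), arXiv:2301.11319.

\bibitem{MS26}
\'{A}. Magyar and W. Sun, \emph{Spherical point configurations in sets of positive density}, preprint, arXiv:2612.46769.

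\bibitem{Sti19}
M. Stip\v{c}i\'{c}, \emph{$T(1)$ theorem for dyadic singular integral forms associated with hypergraphs}, J. Math. Anal. Appl. {\bf 481} (2020), no. 2, Article 123496.

\end{thebibliography}

\end{document}
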